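\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the Harnack inequality without convexity\\
and of delayed graphicality for curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sobnack and Topping proved a Harnack inequality for curve shortening flows with
radial ends. Combining it with a second, harder estimate on swept areas, they
found an explicit time by which such a flow becomes a graph. We show that the
second estimate is unnecessary: graphicality follows from the Harnack inequality
at a single time, by a short lemma in one-variable calculus. We also give an
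elementary proof of the Harnack inequality itself, including the control of the
ends. Both theorems are recovered in full, and the waiting time improves by a
factor of up to two.
\end{abstract}

\section{Introduction}

Identify $\R^2$ with $\C$ and write $p\times q=\operatorname{Im}(\bar p q)$. Let
$\gamma=x+iy\colon\R\times[0,T)\to\C$ be a smooth map with $\gamma_u\neq0$. Let
$\partial_s=|\gamma_u|^{-1}\partial_u$ be the arc-length derivative, let $\psi$
be a smooth real function with $\gamma_s=e^{i\psi}$, and let $\kappa=\psi_s$. We
call $\gamma$ a \emph{flow with radial ends} if the following hold.
\begin{itemize}
\item It solves curve shortening flow: $\gamma_t=(\lambda+i\kappa)e^{i\psi}$,
where the tangential speed $\lambda(u,t)\in\R$ is arbitrary.
\item It is uniformly proper: for each $\tau<T$, we have $|\gamma(u,t)|\to\infty$
as $|u|\to\infty$, uniformly in $t\in[0,\tau]$.
\item There are angles $a_\pm$ such that $\gamma(u,0)$ lies on the ray
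$\{re^{ia_\pm}:r\ge0\}$ whenever $\pm u$ is large.
\end{itemize}
This is the setting of \cite{ST2}, except that we allow immersed curves. Taking
the parameter interval to be $\R$ loses no generality. For $v\le w$, the
\emph{swept area} and the \emph{turning} are
\[
\cA(v,w,t)=\frac12\int_v^w\gamma_u\times\gamma\,du,
\qquad \Psi(v,w,t)=\psi(w,t)-\psi(v,t).
\]
Fix constants $\cA_\pm$ such that
\[
\cA_-\le\cA(v,w,0)\le\cA_+\quad\text{for all }v\le w,
\qquad\text{and put}\qquad M=\max\{\cA_+,-\cA_-\}.
\]
Taking $v=w$ shows that $\cA_-\le0\le\cA_+$, so $0\le M\le\cA_+-\cA_-$.

\begin{theorem}[Harnack inequality]\label{thm:A}
Every flow with radial ends satisfies
\[
\cA_-\le\cA(v,w,t)-t\Psi(v,w,t)\le\cA_+
\qquad\text{for all }v\le w\text{ and }t\in[0,T).
\]
\end{theorem}

\begin{theorem}[Delayed graphicality]\label{thm:B}
Let $\gamma$ be a flow with radial ends at angles $a_\pm=\frac\pi2\mp\frac\beta2$,
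where $\beta\in(0,\pi]$, and suppose that $\gamma(\cdot,0)$ is embedded. Let
$2M/\beta<t<T$, so that
\[
m:=\frac\pi2-\frac\beta2+\frac Mt<\frac\pi2 .
\]
\begin{enumerate}
\item The curve $\gamma(\cdot,t)$ is the graph, over the whole $x$-axis, of a
smooth function $y$ with $|y_x|\le\tan m$.
\item Its part in the double sector $\{re^{i\theta}:r\in\R,\ m<\theta<\pi-m\}$ is
a polar graph $\{r(\theta)e^{i\theta}:m<\theta<\pi-m\}$, for some real function
$r(\theta)$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Hamilton's Harnack inequality \cite{Ham} requires convexity. Sobnack and Topping
found Harnack inequalities without convexity, first for graphs \cite{ST1} and
then for embedded flows with radial ends \cite{ST2}. For embedded flows,
Theorem~\ref{thm:A} is \cite[Theorem~1.7]{ST2}, and Theorem~\ref{thm:B} with
$\cA_+-\cA_-$ in place of $M$ is \cite[Theorem~1.5]{ST2}. Their proof, the only
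one I know of, has three stages.
\begin{enumerate}
\item[(a)] The ends are known to remain graphical. They are shown to decay
exponentially, with all derivatives, by means of Angenent ovals, the
Ecker--Huisken gradient estimate \cite{EH} and parabolic regularity theory.
\item[(b)] The Harnack quantity is extended to a compactified triangle. The
maximum principle is applied on its edges and then in its interior. This gives
the Harnack inequality.
\item[(c)] Graphicality is deduced using the further estimate
$\cA_-\le\cA\le\cA_++(\pi-\beta)t$ of \cite[Theorem~1.8]{ST2}. This is by far the
longest stage. It needs two more maximum principle arguments and a topological
bound for $\Psi$ at the extrema of $\cA$. That bound is proved using Angenent's
intersection principle \cite{Ang}, a case analysis of winding functions, and
Stokes' theorem on a universal cover.
\end{enumerate}

\paragraph{What is new.}
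The main new step is Lemma~\ref{lem:curve}, a statement about one plane curve
that replaces all of stage (c). The estimate in (c) is bypassed, not reproved.
Stage (a) is replaced by a single barrier for the tangent angle
(Lemma~\ref{lem:ends}), which needs no prior knowledge that the ends are
graphical. Stage (b) becomes a direct application of a standard maximum
principle (Lemma~\ref{lem:mp}). Apart from calculus, the only result we quote is
the theorem of turning tangents. As in \cite{ST2}, it gives the total turning of
the initial curve, and this is our only use of embeddedness. The constant $M$,
which lies between $\frac12(\cA_+-\cA_-)$ and $\cA_+-\cA_-$, is a by-product.

Several ideas are borrowed. Examining a maximum of the swept area, where the
tangent is radial, comes from \cite{ST2}. The function $h$ below and its heat
equation are due to Neves \cite[Section~6]{N1}, \cite{N2}, a connection noted in
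\cite{ST2}. Localising with $|\gamma|^2+ct$ is standard; see \cite{EH}. Our
barrier is modelled on the grim reaper, on which $|\sin\psi|=e^{t-x}$; in
\cite{ST2} the grim reaper is used to bound the height.

\section{A lemma on plane curves}

\begin{lemma}\label{lem:curve}
Let $\gamma=x+iy\colon\R\to\C$ be a smooth curve with $\gamma'=e^{i\psi}$, where
$\psi$ is smooth and has finite limits $\psi_\pm$ at $\pm\infty$. Let $A$ satisfy
\[
2A'=\gamma'\times\gamma=y\cos\psi-x\sin\psi .
\]
Suppose that for some $\ep\in[0,\frac\pi2)$ and all $p,q\in\R$,
\begin{equation}\label{eq:star}
A(p)\le A(q)\quad\Longrightarrow\quad\psi(p)\le\psi(q)+\ep .
\end{equation}
Then $\min\{\psi_-,\psi_+\}-\ep\le\psi\le\max\{\psi_-,\psi_+\}+\ep$ on $\R$.
\end{lemma}

\begin{proof}
Reflection in the $x$-axis negates $A$ and $\psi$ and preserves \eqref{eq:star},
so it suffices to prove the upper bound. If $A$ has no global maximum, then for
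each $p$ there are points $q$ with $A(q)\ge A(p)$ and $|q|$ arbitrarily large.
The bound then follows from \eqref{eq:star}.

So let $A$ have a global maximum, say at $s=0$. Rotate about the origin so that
$\psi(0)=0$. Then $\psi\le\ep$ everywhere by \eqref{eq:star}, and it suffices to
show that $\max\{\psi_-,\psi_+\}\ge0$. Since $A'(0)=0$, we have $y(0)=0$.
Replacing $\gamma(s)$ by $-\gamma(-s)$ replaces $A(s)$ and $\psi(s)$ by $A(-s)$
and $\psi(-s)$, so we may also assume that $x(0)\ge0$.

Let $\ell$ be the first $s>0$ with $\psi(s)=-\frac\pi2$, or $\ell=\infty$ if
there is none. On $(0,\ell)$ we have $|\psi|<\frac\pi2$, hence $x'>0$ and $x>0$.
The function $B=2(A(0)-A)$ is nonnegative and $B'=xy'-yx'$. Therefore
\[
\Big(\frac yx-\frac B{x^2}\Big)'=\frac{2Bx'}{x^3}\ge0\qquad\text{on }(0,\ell).
\]
The expression in brackets tends to $0$ as $s\downarrow0$. This is clear if
$x(0)>0$; if $x(0)=0$, it holds because $x\sim s$, $y=O(s^2)$ and $B=O(s^3)$.
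Hence
\begin{equation}\label{eq:above}
y\ge B/x\ge0\qquad\text{on }(0,\ell).
\end{equation}

Suppose that $\ell<\infty$, and let $p$ be the last zero of $\psi$ in $[0,\ell]$.
On $[p,\ell]$ we have $x,y\ge0$ and $-\frac\pi2\le\psi\le0$, so $A'\ge0$. Now
\eqref{eq:star} gives $0=\psi(p)\le\psi(\ell)+\ep<0$, which is absurd.

Thus $\ell=\infty$, and so $|\psi_+|\le\frac\pi2$. Since $y'\to\sin\psi_+$ as
$s\to\infty$, \eqref{eq:above} forces $\sin\psi_+\ge0$. Hence $\psi_+\ge0$.
\end{proof}

\section{The heat equation along the flow}

From now on $\gamma$ is a flow with radial ends. We fix $\tau\in(0,T)$ and work
on $\R\times[0,\tau]$. Constants $C$ may depend on $\gamma$ and $\tau$, and time
derivatives are taken at fixed $u$. Put
\[
\Box=\partial_t-\lambda\partial_s-\partial_s^2,
\qquad\text{so that}\qquad
\Box F(f)=F'(f)\,\Box f-F''(f)f_s^2 .
\]
The flow equation says that $\Box x=\Box y=0$, and hence $\Box|\gamma|^2=-2$.
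Also $\Box\psi=0$, because
\[
\psi_t=\operatorname{Im}(\gamma_{tu}/\gamma_u)
=\operatorname{Im}\big(e^{-i\psi}\partial_s\gamma_t\big)=\kappa_s+\lambda\kappa .
\]
Next, there is a smooth function $A(u,t)$ with
\[
A_u=\tfrac12\gamma_u\times\gamma,\qquad A_t=\tfrac12\gamma_t\times\gamma+\psi .
\]
Indeed, the compatibility condition for this system is
$\gamma_u\times\gamma_t=\psi_u$, which is the flow equation again. Since
$A_{ss}=\frac12\gamma_{ss}\times\gamma$, we have
$\Box A=\frac12(\Box\gamma)\times\gamma+\psi=\psi$. Thus $h:=A-t\psi$ satisfies
\begin{equation}\label{eq:h}
\Box h=0,\qquad h(w,t)-h(v,t)=\cA(v,w,t)-t\Psi(v,w,t).
\end{equation}
We say that $f$ has \emph{linear growth} if $|f|\le C(1+|\gamma|)$ on
$\R\times[0,\tau]$.

\begin{lemma}[Maximum principle]\label{lem:mp}
Let $f,g$ be smooth functions of linear growth with $\Box f=\Box g=0$, and let
$D\subset\R^2$ be closed and nonempty. If $f(v,t)+g(w,t)\le c$ on
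$(D\times\{0\})\cup(\partial D\times[0,\tau])$, then the same bound holds on
$D\times[0,\tau]$.
\end{lemma}

\begin{proof}
Let $\rho=|\gamma|^2+3t$, so that $\rho\ge0$ and $\Box\rho=1$. For $\delta>0$,
uniform properness and linear growth show that
$(f-\delta\rho)(v,t)+(g-\delta\rho)(w,t)$ attains a maximum on $D\times[0,\tau]$.
If this happened with $t>0$ and $(v,w)\notin\partial D$, the first and second
derivative tests would give
\[
0\le\Box(f-\delta\rho)(v,t)+\Box(g-\delta\rho)(w,t)=-2\delta .
\]
So the maximum is at most $c$. Let $\delta\downarrow0$.
\end{proof}

For $\pm u$ large, $\gamma(\cdot,0)$ is an immersion into a ray, so
$\psi(\cdot,0)$ is constant there. Call this constant $\psi_\pm$.

\begin{lemma}[The ends]\label{lem:ends}
For each $t\in[0,\tau]$ we have $\psi(u,t)\to\psi_\pm$ as $u\to\pm\infty$.
Moreover, $h$ has linear growth.
\end{lemma}

\begin{proof}
Reversing the parameter, or rotating about the origin, changes $\psi$ by a
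constant and $A$ by that constant times $t$, and does not change $h$. So it
suffices to treat one end $E=[u_0,\infty)\times[0,\tau]$, and we may assume that
$x>0$ and $y=\psi=0$ on $[u_0,\infty)\times\{0\}$.

Apply Lemma~\ref{lem:mp} with $g=0$ and $D=[u_0,\infty)\times\R$ to $f=\pm y$ and
to $f=-x$. It gives $|y|\le C$ and $x\ge-C$ on $E$. By uniform properness,
$x\to+\infty$ as $u\to\infty$, uniformly in $t$.

Choose $K$ so that $Ke^{-x}>1$ on $\{u_0\}\times[0,\tau]$. For $\delta>0$ define,
as functions of $(u,t)$,
\[
\sigma=\sin\big(\min\{|\psi|,\tfrac\pi2\}\big),
\qquad b=e^{2t}\big(Ke^{-x}+\delta e^{x}\big).
\]
Since $x_s=\cos\psi$,
\begin{equation}\label{eq:b}
|b_s|\le b\,|\cos\psi|,\qquad \Box b=(2-\cos^2\psi)\,b\ge b>0 .
\end{equation}
We claim that $\sigma\le b$ on $E$. This holds where $t=0$, where $u=u_0$, and
where $u$ is large. So if the claim fails, $\sigma-b$ has a positive maximum at a
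point $P$ with $u>u_0$ and $t>0$. At $P$ we have $0<b<\sigma\le1$, and in
particular $\psi\ne0$.

\emph{Suppose that $|\psi|<\frac\pi2$ at $P$.} Near $P$ we have
$\sigma=\pm\sin\psi$ with a fixed sign, so $\Box\sigma=\kappa^2\sigma$. At $P$,
the equation $\sigma_s=b_s$ and \eqref{eq:b} give $|\kappa|\le b$. Hence
$0\le\Box(\sigma-b)\le b^2-b<0$, a contradiction.

\emph{Suppose that $|\psi|\ge\frac\pi2$ at $P$.} Then $\sigma$ is differentiable
at $P$ with zero differential, so $b_s=0$ and $b_t\le0$ there. We also have
$b_{ss}\ge0$ at $P$. Indeed, if $\kappa=0$ then $b_{ss}=b\cos^2\psi$. If
$\kappa\neq0$, then $\sigma\equiv1$ on a short arc to one side of $P$, so
$b\ge b(P)$ on that arc, and $b_s=0$ forces $b_{ss}\ge0$. Thus $\Box b\le0$ at
$P$, contradicting \eqref{eq:b}.

This proves the claim. Letting $\delta\downarrow0$ gives $\sigma\le Ce^{-x}$ on
$E$, so $\psi\to0$ as $u\to\infty$, uniformly in $t$. Hence there is $u_1$ such
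that, for $u\ge u_1$ and all $t\in[0,\tau]$,
\[
x_s\ge\tfrac12\qquad\text{and}\qquad 2|A_s|\le|y|+|x|\,\sigma\le C .
\]
Integrating $|A_s|\le Cx_s$ from $u_1$ gives $|A|\le C(1+|x|)$ on $E$. As $\psi$
is bounded on $E$, a bound of the same form holds for $h$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $D=\{(v,w):v\le w\}$. The function $h(w,t)-h(v,t)$ vanishes on $\partial D$
and equals $\cA(v,w,0)$ at $t=0$, so in both cases it lies in $[\cA_-,\cA_+]$. By
Lemma~\ref{lem:ends}, we may apply Lemma~\ref{lem:mp} with $(f,g)=(-h,h)$ and
with $(f,g)=(h,-h)$. Hence it lies in $[\cA_-,\cA_+]$ on all of
$D\times[0,\tau]$. Since $\tau<T$ was arbitrary, the theorem follows from
\eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first compute $\psi_\pm$. The theorem of turning tangents \cite{Hopf},
\cite[\S4-5]{dC} says that, for a positively oriented, piecewise regular, simple
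closed plane curve, the turning along the smooth pieces and the exterior angles
add up to $2\pi$. Take the part of $\gamma(\cdot,0)$ in a large disc about the
origin, and close it up with the anticlockwise boundary arc of angle $\beta$. The
resulting curve is simple and positively oriented, and both exterior angles equal
$\frac\pi2$. So $(\psi_+-\psi_-)+\beta+\pi=2\pi$. The initial curve comes in
along the ray at angle $\frac\pi2+\frac\beta2$. After adding a multiple of $2\pi$
to $\psi$, we therefore have $\psi_\pm=\pm(\frac\pi2-\frac\beta2)$.

Now fix $t$ as in the statement, and parametrise the proper curve
$\gamma(\cdot,t)$ by arc length $s\in\R$. By Theorem~\ref{thm:A} and
\eqref{eq:h}, we have $|h(p)-h(q)|\le M$ for all $p,q$. Hence
\[
t\big(\psi(p)-\psi(q)\big)\le A(p)-A(q)+M ,
\]
so \eqref{eq:star} holds with $\ep=M/t<\frac\beta2\le\frac\pi2$. By
Lemmas~\ref{lem:ends} and~\ref{lem:curve},
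\[
|\psi|\le\frac\pi2-\frac\beta2+\frac Mt=m .
\]
Thus $x_s\ge\cos m>0$, so the curve is an entire graph with
$|y_x|=|\tan\psi|\le\tan m$. This proves the first assertion.

If $m<\theta<\pi-m$, then $\theta-\psi$ takes values in the compact subinterval
$[\theta-m,\theta+m]$ of $(0,\pi)$. So
$(\gamma\times e^{i\theta})_s=\sin(\theta-\psi)$ is bounded below by a positive
constant. The curve therefore meets the line $\R e^{i\theta}$ in exactly one
point $r(\theta)e^{i\theta}$. This proves the second assertion.
\end{proof}

\end{document}
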